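\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assume}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\bc}{\mathbf c}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\vac}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\vol}{vol}

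\title{Necessary and Sufficient Conditions for Functional Central Limit Theorems for Spatial Birth-Death Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the square integrable functionals of a stationary Poisson birth-death process that converge to a superposition of Ornstein-Uhlenbeck processes. Once the covariances converge, all finite dimensional distributions are asymptotically Gaussian as soon as a single increment is. This happens exactly when the chaos kernels satisfy a Lindeberg condition and a contraction condition. Convergence in Skorokhod space is then equivalent to a capacity condition. We assume no locality and no moment beyond the second. In the thermodynamic regime, a functional central limit theorem follows whenever the add-one cost converges in mean square. This covers the number of components, Betti numbers, and the minimal spanning tree.
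\end{abstract}

\section{Introduction}

A spatial birth-death process describes particles that arrive at random locations, stay for a random time, and leave \cite{Preston}. When the arrival and departure rates are constant, the equilibrium population is a Poisson point process. Every statistic of a Poisson process then becomes a stationary stochastic process, and one can ask about its fluctuations.

At a fixed time, Gaussian limits are known under mild hypotheses. Penrose and Yukich \cite{PY} need only that the effect of adding one point stabilizes and has bounded moments, and Trinh \cite{Trinh} treats non-uniform densities. Less is known about the whole process. Onaran, Bobrowski and Adler \cite{OBA} proved functional central limit theorems in the thermodynamic regime for two classes of statistics: sums of a bounded, non-negative, finite range kernel over $k$-point subsets, and the same sums restricted to subsets with an empty neighbourhood. The limits are superpositions of Ornstein-Uhlenbeck (OU) processes. In \cite{OBA2} they let the particles move and treated the first class in the sparse and dense regimes too, but only for finite dimensional distributions.

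In this paper we determine exactly when the conclusion of \cite{OBA} holds, for arbitrary square integrable functionals on arbitrary spaces. A central limit theorem at one time is not enough. We show that, given convergence of the covariances, a one dimensional central limit theorem for \emph{one increment} already makes all finite dimensional distributions asymptotically Gaussian. We also give necessary and sufficient conditions, both for this and for weak convergence, that involve only the static Poisson process. As applications, the Poisson central limit theorems of \cite{PY,Trinh} become functional ones with no additional hypothesis, and the first class of \cite{OBA} is settled in every regime.

The sufficiency of our kernel conditions is proved with cumulants, in the spirit of the chaotic limit theorems of \cite{NP,HN,PSTU}. The main work is their necessity. For a static limit in a single Poisson chaos, contraction conditions are known to be necessary under uniform integrability of fourth powers \cite{DP}. Here there may be infinitely many chaoses and no fourth moments. We start from the Hardy-Cram\'er argument by which Zheng and Zhou \cite{ZZ} solved a problem of Newman \cite{Newman} on exchangeable sequences. It shows that the transition law of the statistic is nearly Gaussian. We turn this into a multiplicative identity in Fock space, and conclude with Liouville's theorem. The last step decomposes kernels into products of ``primitive'' ones. For Wiener chaos of bounded order, decompositions of this kind are due to Herry, Malicet and Poly \cite{HMP} and to Assaad \cite{Assaad}, who also follows them under OU noise. For tightness we use the forward-backward martingales of Lyons and Zheng \cite{LZ} in place of fourth moment computations.

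Among related results, \cite{Qi} allows more general rates but treats sums over single points, and \cite{Pen08} treats local functionals of systems with bounded jump rates. An OU limit for dynamic Erd\H{o}s-R\'enyi clique complexes appears in \cite{TYA}. Central limit theorems for statistics of particle systems on spatial random graphs are proved in \cite{BYY}.

Section \ref{s:main} states the results and gives examples, and Section \ref{s:prelim} collects preliminaries. Sections \ref{s:fdd}, \ref{s:tight} and \ref{s:app} contain the proofs. An algebraic lemma is proved in the appendix.

\section{Main Results}\label{s:main}

For each $n$, let $\mu_n$ be a finite measure on a Borel space $\X_n$. A \emph{configuration} is a finite counting measure on $\X_n$, and a \emph{functional} is a measurable function of the configuration. Write
\[
D_xG(\eta)=G(\eta+\delta_x)-G(\eta),\qquad D^j_{\bx}=D_{x_1}\cdots D_{x_j}.
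\]
Let $\eta_n(t)$ be the Markov process with generator
\[
LG(\eta)=\int D_xG(\eta)\,\mu_n(dx)-\sum_{x\in\eta}D_xG(\eta-\delta_x),
\]
started from a Poisson process with intensity measure $\mu_n$. It is stationary and reversible. Expectations of functionals refer to this Poisson law.

Let $F_n$ be real functionals with $\E F_n=0$ and $\E F_n^2=1$. Our object of study is
\[
X_n(t):=F_n(\eta_n(t)),\qquad t\ge0 .
\]
The \emph{chaos kernels} of a square integrable functional $G$ are $T_jG(\bx):=\E D^j_{\bx}G$, and $\Pi_jG$ denotes its projection on the $j$th Wiener-It\^o chaos. Put
\[
\varphi_{n,j}:=T_jF_n,\qquad \lambda_{n,j}:=\E(\Pi_jF_n)^2=\frac1{j!}\|\varphi_{n,j}\|^2_{L^2(\mu_n^j)} .
\]
Then $\sum_{j\ge1}\lambda_{n,j}=1$ and $\E X_n(0)X_n(t)=\sum_j\lambda_{n,j}e^{-jt}$.

As in \cite{OBA}, let $\cU_1,\cU_2,\dots$ be independent, centered, stationary Gaussian processes with covariances $e^{-j|t-t'|}$. For a non-negative sequence $\bc$ with $\ell^2$ norm $\|\bc\|=1$, set $\cU_{\bc}:=\sum_jc_j\cU_j$.

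For $g\in L^2(\mu_n^j)$, define
\begin{align*}
\|g\|_{(a)}&:=\sup\Big\{\Big|\int g\,(h\otimes h')\,d\mu_n^j\Big|:\ \|h\|_{L^2(\mu_n^a)}\le1,\ \|h'\|_{L^2(\mu_n^{j-a})}\le1\Big\},\\
g^{[a]}(\bx)&:=\|g(\bx,\cdot)\|_{L^2(\mu_n^{j-a})},\qquad \bx\in\X_n^a,
\end{align*}
so that $g^{[j]}=|g|$. We consider two conditions on the kernels.
\begin{itemize}
\item[(K1)] \emph{Contraction condition.} For all $1\le a<j$, $\ \|\varphi_{n,j}\|_{(a)}\to0$.
\item[(K2)] \emph{Lindeberg condition.} For all $1\le a\le j$ and $\eps>0$,
\[
\int \big(\varphi_{n,j}^{[a]}\big)^2\,\ind\{\varphi_{n,j}^{[a]}>\eps\}\,d\mu_n^a\to0 .
\]
\end{itemize}

\begin{theorem}\label{t:fdd}
Let $\|\bc\|=1$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] The finite dimensional distributions of $X_n$ converge to those of $\cU_{\bc}$.
\item[\rm(b)] $\lambda_{n,j}\to c_j^2$ for every $j$, and for some $t_0\in(0,\infty)$,
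\[
\frac{X_n(t_0)-X_n(0)}{\sqrt{\var[X_n(t_0)-X_n(0)]}}\Rightarrow N(0,1).
\]
\item[\rm(c)] $\lambda_{n,j}\to c_j^2$ for every $j$, and {\rm(K1)} and {\rm(K2)} hold.
\end{itemize}
\end{theorem}

To pass to the process level, define the energy of a functional, and the capacity of a set of configurations, by
\[
\cE(G):=\E\int|D_xG|^2\mu_n(dx),\qquad
\Cp_n(A):=\inf\{\E G^2+\cE(G):\ G\ge1\text{ on }A\}.
\]
The third condition concerns the high order chaoses.
\begin{itemize}
\item[(K3)] \emph{Capacity condition.} For all $\eps>0$,
\[
\lim_{J\to\infty}\limsup_{n\to\infty}\ \Cp_n\Big\{\Big|F_n-\sum_{j\le J}\Pi_jF_n\Big|>\eps\Big\}=0 .
\]
\end{itemize}
Below, \emph{weak convergence to $\cU_{\bc}$} means convergence in the Skorokhod space $D_{\R}[0,\infty)$ to a version of $\cU_{\bc}$ with continuous paths.

\begin{theorem}\label{t:fclt}
Let $\|\bc\|=1$. Then $X_n$ converges weakly to $\cU_{\bc}$ if and only if the equivalent conditions of Theorem \ref{t:fdd} and {\rm(K3)} hold. Under the conditions of Theorem \ref{t:fdd}, {\rm(K3)} holds whenever $\cE(F_n)\to\sum_jjc_j^2<\infty$.
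\end{theorem}

We now specialize to the setting of \cite{OBA}. Let $\X_n=\R^d$ and $\mu_n=n\Q$, where $\Q$ has a probability density $q$. Let $H$ be a translation invariant measurable function of the finite subsets of $\R^d$, and let $r=r_n\to0$. Put
\[
H_n(\eta):=H(\eta/r),\qquad \bar H_n(t):=\frac{H_n(\eta_n(t))-\E H_n}{\sqrt{\var H_n}} .
\]
To compare different $n$, take a unit rate Poisson process $\cP$ on $\R^d\times(0,\infty)$, and write $\cP[g]:=\{y:(y,v)\in\cP\text{ for some }v\le g(y)\}$. The add-one cost $D_xH_n$ has the same law as
\[
\Delta_n(x):=D_0H\big(\cP[nr^dq(x+r\,\cdot\,)]\big).
\]

\begin{assume}[Stabilization in mean square]\label{a:stab}
The sequence $\Delta_n$ converges in $L^2(\Q\otimes\pr)$ to a nonzero limit $\Delta$.
\end{assume}

\begin{theorem}\label{t:thermo}
Suppose that $nr^d\to\gamma\in(0,\infty)$ and that Assumption \ref{a:stab} holds. With chaos projections taken relative to $\cP$, set
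\[
b_j:=\frac1j\int\E\big(\Pi_{j-1}\Delta(x)\big)^2\,\Q(dx),\qquad b:=\sum_{j\ge1}b_j .
\]
Then $n^{-1}\var H_n\to b\in(0,\infty)$, and $\bar H_n$ converges weakly to $\cU_{\bc}$ with $c_j^2=b_j/b$.
\end{theorem}

For the first class of statistics in \cite{OBA} we obtain the exact range of parameters.

\begin{theorem}\label{t:ustat}
Let $q$ be bounded, $k\ge2$, and $H(\cX)=\sum_{\cS\subset\cX,\,|\cS|=k}\xi(\cS)$. Assume that $\xi\ge0$ is bounded and translation invariant, vanishes on sets of diameter above some constant, and is not almost everywhere zero. Suppose that $r\to0$ and $nr^d\to\gamma\in[0,\infty]$. Then $\bar H_n$ converges weakly to some $\cU_{\bc}$ with $\|\bc\|=1$ if and only if $n^kr^{d(k-1)}\to\infty$. The limit is $\cU_k$ when $\gamma=0$, and $\cU_1$ when $\gamma=\infty$.
\end{theorem}

We end this section with examples. The first three are applications of Theorem \ref{t:thermo}. The last shows that two natural weakenings of our conditions fail.

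\begin{example}[Strong stabilization]\label{e:strong}
Suppose that for each constant $\lambda>0$ there is almost surely an $R<\infty$ such that $D_0H(\cX)$ is the same for all finite $\cX$ that agree with $\cP[\lambda]$ on the ball $B(0,R)$. At a Lebesgue point $x$ of $q$, the sets $\cP[nr^dq(x+r\,\cdot\,)]$ and $\cP[\gamma q(x)]$ agree on any fixed ball with probability tending to one. Thus $\Delta_n$ converges in probability, and it converges in $L^2$ if $(\Delta_n^2)$ is uniformly integrable.

This applies to the number of connected components of the random geometric graph. Here $D_0H$ is bounded, and stabilization follows from the uniqueness of the infinite cluster, as in \cite{PY,Trinh}. The limit $\Delta$ is nonzero because the origin may be isolated. We obtain a functional central limit theorem for every density $q$ and every $\gamma$, including the critical and supercritical phases.
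\end{example}

\begin{example}[Local statistics]
Both statistics of \cite{OBA} have the form
\[
H(\cX)=\sum_{\cS\subset\cX,\,|\cS|=k}\xi(\cS)\,\ind\{(\cX\setminus\cS)\cap N(\cS)=\varnothing\}.
\]
The kernel $\xi$ is as in Theorem \ref{t:ustat}. The set $N(\cS)$ is translated with $\cS$, and lies within a bounded distance of $\cS$ when $\xi(\cS)\neq0$ (this is how Assumption 2.6 of \cite{OBA} is used in Lemma 5.2 there). So $D_0H(\cX)$ depends only on the points in a fixed ball, and is bounded by a polynomial in their number. For bounded $q$, Example \ref{e:strong} gives convergence of $\Delta_n$ in $L^2$. If $\Delta$ were zero, $D_0H$ would vanish at almost every finite configuration, and adding $k$ points one at a time would give $\xi=0$ almost everywhere. We recover the convergence statements of \cite[Theorems 2.8 and 2.9]{OBA}, with no need for continuity of $q$ or positivity of $\xi$.

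Theorem 2.9 of \cite{OBA} also asserts that every $c_j$ is positive. This has exceptions. Take the number of isolated edges and $q=\ind_{[0,1]^d}$. With $V(y)=\vol(B(0,1)\cup B(y,1))$, Mecke's formula gives
\[
\E\Delta(x)=\int_{|y|\le1}\Big(\gamma-\frac{\gamma^2}2V(y)\Big)e^{-\gamma V(y)}\,dy,\qquad x\in(0,1)^d .
\]
This is positive for small $\gamma$ and negative for large $\gamma$. Hence $c_1=0$ for some $\gamma$.
\end{example}

\begin{example}[Weak stabilization]
Let $q=\ind_{[0,1]^d}$ and $nr^d=\gamma$. Then $\Delta_n(x)=D_0H(\cP[\gamma]\cap W)$ for a cube $W$ that increases to $\R^d$ when $x\in(0,1)^d$. Weak stabilization in the sense of \cite{PY} gives almost sure convergence, and the bounded moment condition of \cite{PY,Trinh} gives uniform integrability. So Theorem \ref{t:thermo} applies to every functional covered by those static theorems whose limiting variance is positive. Examples are the Betti numbers of \v Cech complexes for all $\gamma$ \cite{YSA}, persistent Betti numbers \cite{HST}, and the length of the minimal spanning tree \cite{KL,Pen05}.
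\end{example}

\begin{example}[Sharpness]
(i) The increment in (b) cannot be replaced by $X_n(0)$. Let $N$ count the points in a set of measure $1$, and let $W_n$ be the standardized count in a disjoint set of measure $n$. For $F_n=(-1)^NW_n$ we have $X_n(0)\Rightarrow N(0,1)$, and the $\lambda_{n,j}$ do not depend on $n$. However, $X_n(t)-X_n(0)$ converges to a proper mixture of centered normal laws with variances $2(1\pm e^{-t})$.

(ii) In Theorem \ref{t:fclt}, convergence of the energy cannot be replaced by boundedness. Let $\mu_n$ be $n$ times Lebesgue measure on $[0,1)$, and let $A_n$ be the event that the sum of the points, modulo $1$, lies in $(0,1/n)$. Let $F_n$ be the standardization of $n^{-1/2}\eta([0,1))+\ind_{A_n}$. Since $\pr[A_n]\le1/n$ and $\cE(\ind_{A_n})\le2$, the energies are bounded and (a) holds with limit $\cU_1$. But births that put the configuration in $A_n$ occur at rate one, so $X_n$ keeps jumps of size close to $1$.
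\end{example}

\section{Preliminaries}\label{s:prelim}

We often drop the index $n$. Constants $C$ do not depend on $n$, and unlabelled norms of functions on $\X^m$ are $L^2(\mu^m)$ norms.

\subsection{Chaos expansion and the semigroup}

The following facts are standard; see \cite[Chapters 18 and 20]{LP}. For square integrable $G$ we have $\Pi_jG=I_j(T_jG)/j!$, where $I_j$ is the multiple Wiener-It\^o integral, and
\begin{equation}\label{fock}
\E|G|^2=\sum_{j\ge0}\frac{\|T_jG\|^2}{j!},\qquad
\E\|D^mG\|^2=\sum_{j\ge m}j(j-1)\cdots(j-m+1)\,\E|\Pi_jG|^2 .
\end{equation}
In particular $\cE(G)=\sum_jj\,\E|\Pi_jG|^2$. Given $\eta(0)$, the configuration $\eta(t)$ is obtained by keeping each point with probability $e^{-t}$ and adding an independent Poisson process with intensity $(1-e^{-t})\mu$. The semigroup $P_tG(\eta)=\E[G(\eta(t))\mid\eta(0)=\eta]$ satisfies
\begin{equation}\label{comm}
D_xP_tG=e^{-t}P_tD_xG,\qquad P_t\Pi_jG=e^{-jt}\Pi_jG .
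\end{equation}
We also use Mecke's formula, $\E\int h(x,\eta+\delta_x)\mu(dx)=\E\sum_{x\in\eta}h(x,\eta)$ for $h\ge0$.

\subsection{Useful lemmas}

The first lemma contains pointwise inequalities of reverse Poincar\'e type.

\begin{lemma}\label{l:smooth}
Let $t>0$ and $w_t:=e^{2t}(1-e^{-t})$. If $P_t|G|^2(\eta)<\infty$, then
\begin{align}
\sum_{m\ge0}\frac{w_t^m}{m!}\|D^mP_tG(\eta)\|^2&\le P_t|G|^2(\eta),\label{rp}\\
\int|D_xP_tG(\eta)|^2\mu(dx)+\sum_{x\in\eta}|D_xP_tG(\eta-\delta_x)|^2&\le\frac{2\big(P_t|G|^2-|P_tG|^2\big)(\eta)}{e^t-1}.\label{rp2}
\end{align}
If $G$ is bounded and $a,b\ge0$, then for all $\eta$ and all $\bx\in\X^a$,
\begin{equation}\label{rp3}
\|D^{a+b}_{\bx,\cdot}P_tG(\eta)\|_{L^2(\mu^b)}\le C_{a,b,t}\sup|G| .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta(0)=\eta$, and average $G(\eta(t))$ over the thinning. The result is a functional of the added Poisson process, and its kernels are $P_tD^mG(\eta)=e^{mt}D^mP_tG(\eta)$. Now \eqref{rp} follows from \eqref{fock} and Jensen's inequality.

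Since $w_t\ge e^t-1$, the terms $m=0,1$ of \eqref{rp} bound the integral in \eqref{rp2}. For the sum, note that keeping rather than deleting $x\in\eta$ changes the conditional mean of $G(\eta(t))$ by $e^tD_xP_tG(\eta-\delta_x)$. The retention indicators are independent with variance $e^{-t}(1-e^{-t})$, so Bessel's inequality gives the bound.

Finally, $D^a_{\bx}$ is a signed sum of evaluations at $2^a$ configurations, and \eqref{rp} holds at each of them. This proves \eqref{rp3}.
\end{proof}

Call a sequence of functions $g_n$, on varying measure spaces, a \emph{Lindeberg sequence} if it is bounded in $L^2$ and $\int|g_n|^2\ind\{|g_n|>\eps\}\to0$ for every $\eps>0$. The latter is equivalent to $\|(|g_n|-\eps)_+\|_2\to0$ for every $\eps>0$. In particular, a sequence is Lindeberg if it can be approximated in $L^2$, uniformly in $n$, by Lindeberg sequences.

\begin{lemma}\label{l:lind}
Let $U_n$ be functionals bounded in $L^2$, such that $DU_n$ is a Lindeberg sequence in $L^2(\mu_n\otimes\pr)$. Let $1\le a\le j$.
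\begin{itemize}
\item[\rm(i)] $(T_jU_n)^{[a]}$ is a Lindeberg sequence in $L^2(\mu_n^a)$.
\item[\rm(ii)] If $\sup_n\E\|D^mU_n\|^2<\infty$ for every $m$, then $(D^jU_n)^{[a]}$ is a Lindeberg sequence in $L^2(\mu_n^a\otimes\pr)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $D_xU=B_x+R_x$, where $\sup|B|\le\eps_n\to0$ and $R\to0$ in $L^2(\mu\otimes\pr)$. For $t>0$,
\[
D^j_{\bx}P_tU=e^{-t}D^{j-1}_{x_2,\dots,x_j}P_t(B_{x_1}+R_{x_1}).
\]
Apply \eqref{rp3} to the first term and \eqref{rp} to the second. This gives
\[
(D^jP_tU)^{[a]}\le C\eps_n+R',\qquad R'\to0\text{ in }L^2(\mu^a\otimes\pr).
\]
Since $e^{-jt}(T_jU)^{[a]}\le\E(D^jP_tU)^{[a]}$, part (i) follows. Under the hypothesis of (ii), \eqref{fock} and \eqref{comm} give $\E\|D^j(P_tU-U)\|^2\le Ct$. Letting $t\to0$ proves (ii).
\end{proof}

The next lemma is an asymptotic form of the argument of Zheng and Zhou \cite{ZZ}.

\begin{lemma}\label{l:hardy}
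Let $\pi_n$ be random probability measures on $\R$ with mean zero and variance $\Sigma_n$. Given $\pi_n$, let $Y_n,Y_n'$ be independent with law $\pi_n$. Suppose that $\E\Sigma_n\to\sigma^2>0$ and $Y_n-Y_n'\Rightarrow N(0,2\sigma^2)$. Then $\pi_n\to N(0,\sigma^2)$ weakly in probability, and $\Sigma_n\to\sigma^2$ in $L^1$.
\end{lemma}

\begin{proof}
The laws of the $\pi_n$ are tight. Let $\pi$ be a subsequential limit in distribution, with Fourier transform $\hat\pi$, and let $Y,Y'$ be conditionally independent with law $\pi$. Then $Y-Y'\sim N(0,2\sigma^2)$.

Let $A$ be an event determined by $\pi$. The measure $\pr[Y-Y'\in\cdot\,;A]$ has a density bounded by $Ce^{-y^2/(4\sigma^2)}$. Its Fourier transform is $\E[|\hat\pi(\theta)|^2;A]$, which lies in $[0,e^{-\sigma^2\theta^2}]$. Hardy's theorem \cite{Hardy} states that a function satisfying these two bounds is a multiple of $e^{-y^2/(4\sigma^2)}$. Hence $\E[|\hat\pi(\theta)|^2;A]=\pr[A]e^{-\sigma^2\theta^2}$ for all $A$, and so $|\hat\pi(\theta)|^2=e^{-\sigma^2\theta^2}$ almost surely.

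By Cram\'er's theorem \cite{Cramer}, both factors of a normal convolution are normal. Thus $\pi=N(M,\sigma^2)$ for a random $M$. Fatou's lemma gives $\E M^2+\sigma^2\le\lim\E\Sigma_n=\sigma^2$, so $M=0$. This proves the first claim. It implies $(\sigma^2-\Sigma_n)_+\to0$ in probability, which together with $\E\Sigma_n\to\sigma^2$ gives the second.
\end{proof}

\section{Proof of Theorem \ref{t:fdd}}\label{s:fdd}

We first show that (c) implies (a). We then assume (b) and derive (K2) and (K1), in that order.

\subsection{Finite Dimensional Distributions}

\begin{lemma}\label{l:suff}
Assume {\rm(c)}, and put $Y_{n,j}(t):=(\Pi_jF_n)(\eta_n(t))$. For every $J$, the finite dimensional distributions of $(X_n,Y_{n,1},\dots,Y_{n,J})$ converge to those of $(\cU_{\bc},c_1\cU_1,\dots,c_J\cU_J)$.
\end{lemma}

\begin{proof}
Since $\sum_{j>J}\lambda_{n,j}\to\sum_{j>J}c_j^2$, which is small for large $J$, it suffices to treat $(Y_{n,1},\dots,Y_{n,J})$ for each $J$.

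Choose $\eps_n\to0$ so slowly that (K2) holds with $\eps=\eps_n$ for $j\le J$. Define the symmetric kernels
\[
g_j(\bx):=\varphi_j(\bx)\prod_{\varnothing\ne A\subset\{1,\dots,j\}}\ind\big\{\varphi_j^{[|A|]}(\bx_A)\le\eps_n\big\}.
\]
Then $\|g_j-\varphi_j\|\to0$, so we may replace $\varphi_j$ by $g_j$. Moreover,
\begin{equation}\label{trunc}
\|g_j\|\le C,\qquad \sup g_j^{[a]}\le\eps_n\quad(1\le a\le j),\qquad \|g_j\|_{(a)}\to0\quad(1\le a<j).
\end{equation}
The covariances have the required limits by \eqref{comm}. It remains to show that joint cumulants of order $p\ge3$ tend to zero.

We use a marked representation, as in \cite{OBA}. Give each particle its birth time $\beta\in\R$ and its lifetime $l$. The particles alive at some time in $[0,T]$ form a Poisson process with finite intensity, the restriction of $\mu(dx)\,d\beta\,e^{-l}dl$. The variable $I_j(g_j)$ at time $t$ is a multiple integral for this process. Its kernel is $g_j$ times the indicator that all $j$ particles are alive at $t$. The marks of particles alive at all times of a finite set $S$ have measure $e^{-(\max S-\min S)}\le1$.

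By the diagram formula \cite[Theorem 3.1]{LPST}, the joint cumulant of $p$ multiple integrals with bounded kernels and finite intensity is a sum over partitions of their variables. Each block has at least two variables and at most one from each kernel, and the blocks connect all $p$ kernels. Each term is the integral of the product of the kernels, with the variables of each block identified. In our case the marks contribute a factor in $[0,1]$, and we must show that the spatial integral tends to zero.

Order the kernels, and evaluate the integral one kernel at a time (compare \cite{MS}). For the current kernel $g$, let $\bx$ be the variables that appear for the last time, $\by$ those that appear for the first time, and $\bz$ its other variables. Let $\bz'$ be the variables that appear before and after $g$, but not in $g$. The step for $g$ is the operator between $L^2$ spaces
\[
h(\bx,\bz,\bz')\longmapsto\int g(\bx,\by,\bz)\,h(\bx,\bz,\bz')\,\mu^{|\bx|}(d\bx).
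\]
The integral is the composition of these $p$ operators. A step has norm at most $\sup_{\bz}\|g(\cdot,\cdot,\bz)\|$, which is bounded by \eqref{trunc}.

If some block has three or more variables, then $\bz$ is nonempty at some step, and that step has norm at most $\eps_n$. Otherwise all blocks are pairs. By connectedness and $p\ge3$, some kernel $g$ shares variables with two different kernels. Put one of these first in the order and the other last. The step for $g$ then has norm $\|g\|_{(a)}$ with $a=|\bx|$, and both $\bx$ and $\by$ are nonempty. This tends to zero by \eqref{trunc}.
\end{proof}

\subsection{The Lindeberg Condition}

For the rest of this section, assume (b). Put $s:=t_0/2$ and $\sigma^2:=1-\sum_jc_j^2e^{-jt_0}>0$, and define
\[
u:=P_sF,\qquad V_\theta:=e^{\sigma^2\theta^2/2}P_s(e^{i\theta F}),\quad\theta\in\R .
\]
Let $\nu_\eta$ be the law of $F(\eta(s))$ given $\eta(0)=\eta$. Its mean is $u(\eta)$. Let $\pi_\eta$ be its centered version and $\Sigma(\eta)$ its variance.

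By reversibility, $X(0)$ and $X(t_0)$ are conditionally independent given $\eta(s)$, with common law $\nu_{\eta(s)}$. Also $2\E\Sigma=\var[X(t_0)-X(0)]\to2\sigma^2$. Lemma \ref{l:hardy} therefore gives
\begin{equation}\label{cond}
\pi_\eta\to N(0,\sigma^2)\quad\text{and}\quad V_\theta-e^{i\theta u}\to0\quad\text{in probability},\qquad \Sigma\to\sigma^2\quad\text{in }L^1 .
\end{equation}

\begin{lemma}\label{l:K2}
For every $\theta$, both $Du$ and $DV_\theta$ are Lindeberg sequences. Consequently {\rm(K2)} holds.
\end{lemma}

\begin{proof}
An extra particle dies before time $s$ with probability $1-e^{-s}$. Hence
\begin{equation}\label{dom}
\nu_{\eta+\delta_x}\ge(1-e^{-s})\,\nu_\eta .
\end{equation}
The idea is that two normal laws with equal variances and different means cannot satisfy \eqref{dom}.

Let $\Phi$ be the distribution function of $N(0,\sigma^2)$, and fix $\eps>0$. Choose $K$ large, and then $\kappa>0$ small, so that
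\begin{equation}\label{tail}
\Phi(-K-\eps)+\kappa<(1-e^{-s})\big(\Phi(-K)-\kappa\big).
\end{equation}
Call $\eta$ \emph{good} if $\pi_\eta$ is within Kolmogorov distance $\kappa$ of $N(0,\sigma^2)$ and $|V_\theta(\eta)-e^{i\theta u(\eta)}|\le\eps$. By \eqref{cond}, $\eta$ is good with probability tending to one.

Suppose that $\eta$ and $\eta+\delta_x$ are both good. If $D_xu(\eta)>\eps$, evaluating \eqref{dom} on $(-\infty,u(\eta)-K]$ contradicts \eqref{tail}. The opposite half-line excludes $D_xu(\eta)<-\eps$. So $|D_xU(\eta)|\le(|\theta|+2)\eps$ for both $U=u$ and $U=V_\theta$. By Mecke's formula and \eqref{rp2},
\begin{align*}
&\E\int|D_xU|^2\,\ind\{|D_xU|>(|\theta|+2)\eps\}\,\mu(dx)\\
&\qquad\le\E\Big[\ind\{\eta\text{ not good}\}\Big(\int|D_xU(\eta)|^2\mu(dx)+\sum_{x\in\eta}|D_xU(\eta-\delta_x)|^2\Big)\Big]\\
&\qquad\le C\,\E\big[\ind\{\eta\text{ not good}\}(1+\Sigma)\big].
\end{align*}
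This tends to zero, since $\Sigma$ converges in $L^1$. Boundedness in $L^2$ also follows from \eqref{rp2}. Finally, $T_ju=e^{-js}\varphi_j$, so Lemma \ref{l:lind}(i) gives (K2).
\end{proof}

\subsection{The Contraction Condition}

For sequences $g=(g_m)_{m\ge0}$ and $h=(h_m)_{m\ge0}$ of symmetric functions on $\X^m$, define the Wick product
\begin{equation}\label{wick}
(g\diamond h)_m(\bx):=\sum_{A\subset\{1,\dots,m\}}g_{|A|}(\bx_A)\,h_{m-|A|}(\bx_{A^c}).
\end{equation}
Write $\mathbf DU(\eta):=(D^mU(\eta))_{m\ge0}$.

\begin{lemma}\label{l:mult}
For all $\theta,\theta'\in\R$ and $m\ge0$,
\[
\E\big\|(\mathbf DV_\theta\diamond\mathbf DV_{\theta'})_m-D^mV_{\theta+\theta'}\big\|^2\to0 .
\]
\end{lemma}

\begin{proof}
Iterating $D(UU')=U'DU+UDU'+DU\,DU'$ gives
\begin{equation}\label{leib}
D^m_{\bx}(V_\theta V_{\theta'})=\sum_{A\cup B=\{1,\dots,m\}}D^{|A|}_{\bx_A}V_\theta\;D^{|B|}_{\bx_B}V_{\theta'} .
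\end{equation}
The terms with $A\cap B=\varnothing$ add up to the Wick product. By \eqref{rp3}, their norms are bounded uniformly in $n$ and $\eta$.

A term with $|A\cap B|=a\ge1$ has squared norm $\int f^2f'^2\,d\mu^a$, where $f=(D^{|A|}V_\theta)^{[a]}$ and $f'=(D^{|B|}V_{\theta'})^{[a]}$. By \eqref{rp3}, both $f'$ and $\int f'^2d\mu^a$ are uniformly bounded. Hence, for every $\eps>0$,
\[
\E\int f^2f'^2\,d\mu^a\le C\eps^2+C\,\E\int f^2\ind\{f>\eps\}\,d\mu^a .
\]
By Lemmas \ref{l:K2} and \ref{l:lind}(ii), $f$ is a Lindeberg sequence. So these terms tend to zero in $L^2$.

It remains to show that $\E\|D^mR\|^2\to0$, where $R:=V_\theta V_{\theta'}-V_{\theta+\theta'}$. By \eqref{cond} and boundedness, $\E|R|^2\to0$. By the bounds just obtained for the terms of \eqref{leib}, applied with $m+1$, we have $\E\|D^{m+1}R\|^2\le C$. For any $J>m$, \eqref{fock} gives
\[
\E\|D^mR\|^2\le J^m\,\E|R|^2+\frac{\E\|D^{m+1}R\|^2}{J-m}.
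\]
Let $n\to\infty$ and then $J\to\infty$.
\end{proof}

\begin{lemma}\label{l:K1}
Condition {\rm(K1)} holds.
\end{lemma}

\begin{proof}
Fix $1\le a<j$. We have $e^{-js}\|\varphi_j\|_{(a)}\le\E\|D^ju\|_{(a)}$, and $\|D^ju\|_{(a)}\le\|D^ju\|$ is bounded in $L^2$ by \eqref{rp}. So it suffices to prove that $\|D^ju\|_{(a)}\to0$ in probability.

Suppose not. Then along a subsequence, $\pr[\|D^ju\|_{(a)}\ge\delta]\ge\delta$ for some $\delta>0$. If countably many sequences $Z_{n,i}\geq 0$ tend to zero in probability, so does $\sum_i2^{-i}\min(1,Z_{n,i})$. By \eqref{cond} and Lemma \ref{l:mult}, we can therefore choose \emph{deterministic} configurations $\zeta_n$ such that, along the subsequence,
\begin{itemize}
\item $\|D^ju(\zeta_n)\|_{(a)}\ge\delta$;
\item $\pi_{\zeta_n}\to N(0,\sigma^2)$ and $\Sigma(\zeta_n)\to\sigma^2$;
\item the norm in Lemma \ref{l:mult}, evaluated at $\zeta_n$, tends to zero for all $m$ and all rational $\theta,\theta'$.
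\end{itemize}
We apply Lemma \ref{l:alg} of the appendix, with the measures $\varrho_n=w_s\mu_n$, to
\[
\psi_{n,\theta}:=e^{-i\theta u(\zeta_n)}\,\mathbf DV_\theta(\zeta_n),\qquad
\phi_n:=\big(0,Du(\zeta_n),D^2u(\zeta_n),\dots\big).
\]
The squared Fock norm used there is the left side of \eqref{rp} with $t=s$. Thus $\|\phi_n\|^2\le\Sigma(\zeta_n)$ and $\|\psi_{n,\theta}\|\le e^{\sigma^2\theta^2/2}$, which gives hypothesis (i). Hypothesis (ii) is the last property of $\zeta_n$.

For (iii), apply \eqref{rp} at $\zeta_n$ to $G=h_\theta(F-u(\zeta_n))$, where $h_\theta(y)=e^{\sigma^2\theta^2/2+i\theta y}-1-i\theta y$. This gives
\[
\|\psi_{n,\theta}-\vac-i\theta\phi_n\|^2\le\int|h_\theta|^2\,d\pi_{\zeta_n}\longrightarrow\int|h_\theta|^2\,d\Phi=O(\theta^4)\quad(\theta\to0).
\]
The convergence holds because $|h_\theta|^2$ has quadratic growth and the second moments of $\pi_{\zeta_n}$ converge. Lemma \ref{l:alg} now yields $\|D^ju(\zeta_n)\|_{(a)}\to0$, a contradiction.
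\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fdd}]
Assume (a). Since $\E X_n(t)^2=1=\E\,\cU_{\bc}(t)^2$, the squares $X_n(t)^2$ are uniformly integrable. Hence $\sum_j\lambda_{n,j}e^{-jt}\to\sum_jc_j^2e^{-jt}$ for all $t$. This forces $\lambda_{n,j}\to c_j^2$, and (b) follows. Lemmas \ref{l:K2} and \ref{l:K1} show that (b) implies (c), and Lemma \ref{l:suff} shows that (c) implies (a).
\end{proof}

\section{Proof of Theorem \ref{t:fclt}}\label{s:tight}

We call a sequence of processes \emph{$C$-tight} if it is tight in $D_{\R}[0,\infty)$ and all its limit points have continuous paths. Finite sums of $C$-tight sequences are $C$-tight.

\subsection{Tightness of Each Chaos}

\begin{lemma}\label{l:tight}
Under the conditions of Theorem \ref{t:fdd}, $(Y_{n,j})_{n\ge1}$ is $C$-tight for every $j$.
\end{lemma}

\begin{proof}
Write $Y=Y_{n,j}$. By \eqref{comm}, $M(t):=e^{jt}Y(t)-Y(0)$ is a martingale, and
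\[
|Y(t)-Y(0)|\le|M(t)|+jt|Y(0)| .
\]
Doob's inequality for the submartingale $(|M|-\eps)_+$, and Chebyshev's inequality, give
\[
\pr\Big[\sup_{t\le\delta}|Y(t)-Y(0)|>3\eps\Big]\le\frac{\E(|M(\delta)|-\eps)_+}{\eps}+\frac{j^2\delta^2}{\eps^2}.
\]
The variables $M(\delta)$ are bounded in $L^2$, and by Lemma \ref{l:suff} they converge in law to $N(0,c_j^2(e^{2j\delta}-1))$. So the limit of the right side, as $n\to\infty$, is $o(\delta)$. By stationarity, a union bound over $\lceil T/\delta\rceil$ intervals controls the modulus of continuity on $[0,T]$.
\end{proof}

\subsection{Hitting Probabilities}

The next lemma is a standard fact about symmetric Markov processes; see \cite{LZ,FOT}. We include a short proof for our process.

\begin{lemma}\label{l:cap}
For a measurable set $A$ of configurations, let $\tau_A:=\inf\{t\ge0:\eta_n(t)\in A\}$. Then
\[
\tfrac12\Cp_n(A)\le\pr[\tau_A\le1]\le17\Cp_n(A).
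\]
\end{lemma}

\begin{proof}
For bounded $G$, consider the martingale
\[
M(t)=G(\eta(t))-G(\eta(0))-\int_0^tLG(\eta(v))\,dv .
\]
By Mecke's formula, $\E M(1)^2=2\cE(G)$. Let $\widehat M$ be the same martingale for the process reversed on $[0,1]$. Except at the finitely many jump times,
\[
2\big(G(\eta(t))-G(\eta(0))\big)=M(t)+\widehat M(1-t)-\widehat M(1).
\]
Doob's inequality gives
\[
\Big\|\sup_{t\le1}|G(\eta(t))|\Big\|_2\le\|G\|_2+4\sqrt{\cE(G)} .
\]
This extends to all $G$ by truncation, which does not increase the energy. The upper bound follows by Chebyshev's inequality.

For the lower bound, let $G(\eta):=\E[e^{-\tau_A}\mid\eta(0)=\eta]$. Then $0\le G\le1$, $G=1$ on $A$, and $G\ge e^{-t}P_tG$. Therefore
\[
\E G^2+\cE(G)=\lim_{t\to0}t^{-1}\E\big[G\,(G-e^{-t}P_tG)\big]\le\lim_{t\to0}t^{-1}\E\big[G-e^{-t}P_tG\big]=\E e^{-\tau_A}.
\]
By stationarity, $\E e^{-\tau_A}\le\sum_{m\ge0}e^{-m}\pr[\tau_A\le1]\le2\pr[\tau_A\le1]$.
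\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fclt}]
Put $R_{n,J}:=X_n-\sum_{j\le J}Y_{n,j}$. By Lemma \ref{l:cap}, (K3) is equivalent to
\begin{equation}\label{rem}
\lim_{J\to\infty}\limsup_{n\to\infty}\pr\Big[\sup_{t\le1}|R_{n,J}(t)|>\eps\Big]=0\qquad\text{for all }\eps>0 .
\end{equation}
By stationarity, the interval $[0,1]$ may be replaced by any $[0,T]$.

If (c) and (K3) hold, then Lemma \ref{l:tight} and \eqref{rem} show that $X_n$ is $C$-tight. Theorem \ref{t:fdd} identifies the limit.

Conversely, suppose that $X_n$ converges weakly to $\cU_{\bc}$. Then (a) holds. By Lemmas \ref{l:suff} and \ref{l:tight}, $R_{n,J}$ is $C$-tight and converges to $\sum_{j>J}c_j\cU_j$. The series $\sum_jc_j\cU_j$ has independent symmetric terms in $C[0,1]$, and its pointwise $L^2$ sum has a continuous version. By the It\^o-Nisio theorem \cite{IN}, such a series converges uniformly, almost surely. This gives \eqref{rem}.

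Finally, assume that $\cE(F_n)\to\sum_jjc_j^2<\infty$. Taking $G=|F_n-\sum_{j\le J}\Pi_jF_n|/\eps$, the capacity in (K3) is at most $2\eps^{-2}\sum_{j>J}j\lambda_{n,j}$. This converges to $2\eps^{-2}\sum_{j>J}jc_j^2$, which tends to zero as $J\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{t:thermo} and \ref{t:ustat}}\label{s:app}

In both proofs $F_n$ is the standardization of $H_n$, and (K1) comes from the following bound.

\begin{lemma}\label{l:band}
Let $\X=\R^d$, $g\in L^2(\mu^j)$, $1\le a<j$ and $\rho>0$. Then
\[
\|g\|_{(a)}\le\big\|g\,\ind\{\max_i|x_i-x_1|>\rho\}\big\|+3^{d/2}\sup_W\big\|g\,\ind\{x_1\in W\}\big\| ,
\]
where $W$ ranges over the cubes of the grid $\rho\mathbb Z^d$.
\end{lemma}

\begin{proof}
We may assume that $g$ vanishes unless $|x_{a+1}-x_1|\le\rho$. Let $W^*$ be the union of $W$ and its neighbouring cubes. Then
\[
\Big|\int g\,(h\otimes h')\,d\mu^j\Big|\le\sum_W\|g\ind\{x_1\in W\}\|\;\|h\ind\{x_1\in W\}\|\;\|h'\ind\{x_{a+1}\in W^*\}\| .
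\]
Apply the Cauchy-Schwarz inequality, noting that each point lies in $3^d$ of the sets $W^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:thermo}]
We have $\cE(H_n)=n\|\Delta_n\|_2^2<\infty$ for large $n$. The truncations of $H_n$ have variance at most $\cE(H_n)$, so $H_n$ is square integrable.

The kernel $T_{j-1}\Delta_n(x)$, at the points $(y_i,v_i)_{i=2}^j$, equals
\begin{equation}\label{kern}
T_jH_n(x,x+ry_2,\dots,x+ry_j)\prod_{i=2}^j\ind\{v_i\le nr^dq(x+ry_i)\}.
\end{equation}
Squaring and integrating gives
\[
\frac jn\,\E(\Pi_jH_n)^2=\int\E\big(\Pi_{j-1}\Delta_n(x)\big)^2\,\Q(dx).
\]
By Assumption \ref{a:stab}, the right side converges to $jb_j$ in $\ell^1$, as a sequence in $j$. Since $\sum_jjb_j=\|\Delta\|_2^2\in(0,\infty)$, it follows that
\[
n^{-1}\var H_n\to b\in(0,\infty),\qquad\lambda_{n,j}\to c_j^2,\qquad\cE(F_n)\to\sum_jjc_j^2<\infty .
\]

The variables $\Delta_n^2$ are uniformly integrable, and $\var H_n\sim bn$. So $DF_n$ is a Lindeberg sequence, and Lemma \ref{l:lind}(i) gives (K2).

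For (K1), apply Lemma \ref{l:band} to $\varphi_{n,j}$ with $\rho=Kr$. By \eqref{kern}, the square of the first term converges to
\[
b^{-1}\int\big\|T_{j-1}\Delta(x)\,\ind\{\max_i|y_i|>K\}\big\|^2\,\Q(dx),
\]
which tends to zero as $K\to\infty$. The square of the second term is at most $C\sup_W\int_W\E\Delta_n(x)^2\,\Q(dx)$. For fixed $K$ this tends to zero, by uniform integrability and because $\sup_W\Q(W)\to0$. Theorem \ref{t:fclt} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ustat}]
Put $\Lambda:=nr^d$. The kernels of order above $k$ vanish, and for $j\le k$,
\[
T_jH_n(\bx)=\frac1{(k-j)!}\int\xi\big((\bx,\by)/r\big)\,\mu_n^{k-j}(d\by).
\]
Change variables, and use the boundedness of $q$ and the continuity of translations in $L^1$. This gives $\|T_jH_n\|^2\sim\kappa_j\,n\Lambda^{2k-j-1}$, where
\[
\kappa_j=\frac1{((k-j)!)^2}\int q^{2k-j}\,dx\int_{(\R^d)^{j-1}}\Big(\int_{(\R^d)^{k-j}}\xi(0,\by,\bz)\,d\bz\Big)^2d\by>0 .
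\]
Thus $\var H_n$ is of order $n\max(\Lambda^{2k-2},\Lambda^{k-1})$, and the $\lambda_{n,j}$ converge. The limit is concentrated at $j=k$ if $\gamma=0$, and at $j=1$ if $\gamma=\infty$. Condition (K3) is trivial.

The kernel $\varphi_{n,j}$ vanishes on tuples of diameter above $Cr$, and $\|\varphi_{n,j}\ind\{x_1\in W\}\|^2\le C\,\Q(W)$. So Lemma \ref{l:band} gives (K1). For $1\le a\le j\le k$,
\[
\big(\varphi_{n,j}^{[a]}\big)^2\le\frac{C\Lambda^{2k-j-a}}{\var H_n}\le\frac C{\min(n,\,n\Lambda^{k-1})} .
\]
Hence (K2) holds if $n\Lambda^{k-1}=n^kr^{d(k-1)}\to\infty$.

Conversely, suppose that $n\Lambda^{k-1}$ is bounded along a subsequence. There $\Lambda\to0$, and $\var H_n\le Cn\Lambda^{k-1}$ is bounded. Choose $\delta>0$ so that $\{\xi>\delta\}$ has positive measure. Since $\varphi_{n,k}=\xi(\cdot/r)/\sqrt{\var H_n}$, for small $\eps$ we have
\[
\int\varphi_{n,k}^2\ind\{\varphi_{n,k}>\eps\}\,d\mu_n^k\ge\frac{\delta^2\,\mu_n^k\{\xi(\cdot/r)>\delta\}}{\var H_n}.
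\]
The right side is bounded away from zero along the subsequence, so (K2) fails. Both directions now follow from Theorem \ref{t:fclt}.
\end{proof}

\appendix
\section{An Auxiliary Lemma}

For a measure $\varrho$, the Fock space consists of the sequences $g=(g_m)_{m\ge0}$ of symmetric functions with
\[
\|g\|^2=\sum_{m\ge0}\frac1{m!}\int|g_m|^2\,d\varrho^m<\infty .
\]
The product \eqref{wick} is commutative and associative, with unit $\vac=(1,0,0,\dots)$. For real $g,h,\beta$ concentrated in degrees $a$, $b$ and $a+b$,
\begin{equation}\label{wickb}
\|g\diamond h\|^2\le\binom{a+b}a\|g\|^2\|h\|^2,\qquad
\langle\beta,g\diamond h\rangle=\frac1{a!\,b!}\int\beta\,(g\otimes h)\,d\varrho^{a+b}.
\end{equation}

\begin{lemma}\label{l:alg}
Let $\phi_n$ and $\psi_{n,\theta}$, for rational $\theta$, belong to the Fock space over $\varrho_n$, with $\phi_n$ real. Suppose that
\begin{itemize}
\item[\rm(i)] $\sup_n\|\phi_n\|<\infty$ and $\|\psi_{n,\theta}\|\le e^{\sigma^2\theta^2/2}$;
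\item[\rm(ii)] each component of $\psi_{n,\theta}\diamond\psi_{n,\theta'}-\psi_{n,\theta+\theta'}$ tends to zero in $L^2$;
\item[\rm(iii)] $\limsup_n\|\psi_{n,\theta}-\vac-i\theta\phi_n\|=O(\theta^2)$ as $\theta\to0$.
\end{itemize}
Then $\|(\phi_n)_j\|_{(a)}\to0$ for all $1\le a<j$.
\end{lemma}

\begin{proof}
It suffices to prove convergence along an arbitrary free ultrafilter $\omega$. Let $\cH_m$ be the ultraproduct of the real degree $m$ parts of the Fock spaces. This is the Hilbert space of bounded sequences $(g_n)$, with inner product $\lim_\omega\langle g_n,h_n\rangle$, modulo sequences of norm zero. By \eqref{wickb}, the product induces bounded bilinear maps $\cH_a\times\cH_b\to\cH_{a+b}$.

Taken degree by degree, our sequences define $\phi\in\cH:=\bigoplus_m\cH_m$, and $\psi_\theta$ in the complexification of $\cH$. They satisfy
\begin{equation}\label{limrel}
\|\psi_\theta\|\le e^{\sigma^2\theta^2/2},\qquad\psi_\theta\diamond\psi_{\theta'}=\psi_{\theta+\theta'},\qquad\|\psi_\theta-\vac-i\theta\phi\|=O(\theta^2).
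\end{equation}
Call $\beta\in\cH_m$, $m\ge1$, \emph{primitive} if it is orthogonal to all products $g\diamond h$ of homogeneous elements of positive degree. By \eqref{wickb}, this holds if and only if $\lim_\omega\|\beta_n\|_{(a)}=0$ for all $1\le a<m$. We must show that $\phi_j$ is primitive for every $j\ge1$.

\emph{Step 1: primitive elements give derivations.} For $\beta$ of degree $m$, the adjoint of multiplication by $\beta$ is
\[
\partial_\beta g(\by)=\frac1{m!}\int\beta(\bx)\,g(\bx,\by)\,\varrho^m(d\bx).
\]
Expand $\partial_\beta(g\diamond h)$ for homogeneous $g,h$ using \eqref{wick}. The terms in which all the variables $\bx$ go to $g$ sum to $\partial_\beta g\diamond h$. Those in which they all go to $h$ sum to $g\diamond\partial_\beta h$. In each of the finitely many other terms, $a$ of them go to $g$ and $m-a$ go to $h$, with $1\le a<m$. Such a term has norm at most $C\|\beta\|_{(a)}\|g\|\|h\|$. Hence, in the ultraproduct and for primitive $\beta$,
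\begin{equation}\label{der}
\partial_\beta(g\diamond h)=\partial_\beta g\diamond h+g\diamond\partial_\beta h .
\end{equation}
If $\beta'$ is also primitive, then $\partial_\beta\beta'=\langle\beta,\beta'\rangle\vac$. Indeed, $\langle\partial_\beta\beta',h\rangle=\langle\beta',\beta\diamond h\rangle=0$ for every $h$ of positive degree.

Now let $\beta$ be a finite sum of primitive elements, possibly of different degrees. By linearity, \eqref{der} still holds and $\partial_\beta\beta=\|\beta\|^2\vac$. So $\partial_\beta\beta^{\diamond l}=l\|\beta\|^2\beta^{\diamond(l-1)}$. By induction, the powers $\beta^{\diamond l}$ are mutually orthogonal, and $\|\beta^{\diamond l}\|^2=l!\,\|\beta\|^{2l}$.

\emph{Step 2: Liouville's theorem.} For such a $\beta$, and $g$ in the complexification of $\cH$, define the entire function
\[
Sg(z):=\sum_{l\ge0}\frac{z^l}{l!}\langle g,\beta^{\diamond l}\rangle .
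\]
By Bessel's inequality and the Cauchy-Schwarz inequality,
\begin{equation}\label{growth}
|Sg(z)|\le\|g\|\,e^{|z|^2\|\beta\|^2/2}.
\end{equation}
The coefficient $\langle g,\beta^{\diamond l}\rangle$ is the degree zero component of $\partial_\beta^lg$, and involves only finitely many components of $g$. Leibniz's rule, which follows from \eqref{der}, and \eqref{limrel} therefore give $S\psi_{\theta+\theta'}=S\psi_\theta\,S\psi_{\theta'}$. For fixed $z$ and rational $\theta$, we get from \eqref{limrel} and \eqref{growth} that
\[
S\psi_\theta(z)=\big(S\psi_{\theta/N}(z)\big)^N=\Big(1+\frac{i\theta}NS\phi(z)+O(N^{-2})\Big)^N\xrightarrow[N\to\infty]{}e^{i\theta S\phi(z)} .
\]
Using \eqref{growth} once more,
\[
-\theta\operatorname{Im}S\phi(z)\le\tfrac12\sigma^2\theta^2+\tfrac12|z|^2\|\beta\|^2
\]
for all rational, and hence all real, $\theta$. Optimizing over $\theta$ gives $|\operatorname{Im}S\phi(z)|\le\sigma\|\beta\||z|$. An entire function whose imaginary part grows at most linearly is affine. So $\langle\phi,\beta^{\diamond l}\rangle=0$ for all $l\ge2$. By polarization, $\phi$ is orthogonal to every product of two or more primitive elements.

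\emph{Step 3: products of primitive elements span.} By definition, $\cH_m$ is the orthogonal sum of its primitive elements and the closed span of products of elements of lower positive degree. By induction on $m\ge1$ and the continuity of $\diamond$, the space $\cH_m$ is the closed span of products of one or more primitive elements. Consequently, if $g$ and $h$ are homogeneous of positive degree, $g\diamond h$ lies in the closed span of products of two or more primitive elements. By Step 2, $\langle\phi,g\diamond h\rangle=0$. Thus every $\phi_j$, $j\geq1$, is primitive.
\end{proof}

\end{document}
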